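\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\thesubsubsection}{\thesection.\arabic{subsubsection}}
\numberwithin{subsubsection}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem*{mainprop}{Proposition}
\newtheorem*{mainfact}{Fact}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\haut}{haut}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\AOp}{\mathsf{A}}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\HOp}{\mathsf{H}}
\newcommand{\LOp}{\mathsf{L}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
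\newcommand{\ROp}{\mathsf{R}}

\title[On the discreteness of operadic mapping spaces]
{On the discreteness of mapping spaces\\
from $E_n$-operads to the commutative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse proved that the space of maps from a cofibrant $E_n$-operad to the
commutative operad, formed in non-unitary differential graded operads, has
contractible components indexed by the ground ring. His proof depends on the
Koszul self-duality of $E_n$-operads and on a homotopy spectral sequence.

We give a short proof which uses neither, and which treats all ground rings and
all $n=1,2,\dots,\infty$ at once. An $E_n$-operad has no homology in negative
degrees, and the commutative operad is concentrated in degree zero. We show that
these two properties reduce the mapping space to the set of morphisms defined on
the degree zero homology of the source. Such a morphism amounts to one scalar.
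\end{abstract}

\maketitle

\section*{Introduction}

Two objects of a model category determine a simplicial mapping space, whose
components are the morphisms between them in the homotopy
category~\cite{DwyerKan}. We consider these spaces in the category $\Op_0$ of
differential graded (dg) operads with no operation of arity zero, over an
arbitrary commutative ring $\kk$. We write $\COp$ for the commutative operad and
$\AOp$ for the associative operad in this category. Each of them is generated by
a binary product $\mu$.

For finite $n$, an $E_n$-operad is an object of $\Op_0$ weakly equivalent to the
chains on the little $n$-cubes, with the arity zero term removed. An
$E_\infty$-operad is an object weakly equivalent to $\COp$. The degree zero
homology of an $E_n$-operad is isomorphic to $\AOp$ if $n=1$ and to $\COp$
otherwise. We fix such an isomorphism, so that this homology contains a
class~$\mu$. Our purpose is to give a simple proof of the main theorem
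of~\cite{FresseMaps}:

\begin{mainthm}[Fresse]\label{Thm:Main}
For $1\leq n\leq\infty$ and any cofibrant $E_n$-operad $\POp_n$, there is a
bijection
\[
\pi_0(\Map_{\Op_0}(\POp_n,\COp))\xrightarrow{\ \simeq\ }\kk
\]
which sends the class of $\phi:\POp_n\to\COp$ to the scalar $c$ such that
$H_0(\phi)(\mu)=c\mu$. The groups $\pi_i(\Map_{\Op_0}(\POp_n,\COp),\phi)$ are
trivial for all $i>0$ and all base points~$\phi$.
\end{mainthm}

Let $\haut_{\Op_0}(\POp)$ be the union of the components of
$\Map_{\Op_0}(\POp,\POp)$ which are invertible under composition. As
in~\cite{FresseMaps}, the case $n=\infty$ has the following consequence.

\begin{maincor}[Fresse]
If $\POp_\infty$ is a cofibrant $E_\infty$-operad, then the components of
$\haut_{\Op_0}(\POp_\infty)$ are contractible and form the group $\kk^\times$.
\end{maincor}

Indeed, $\POp_\infty$ is cofibrant and $\COp$ is fibrant, so there is a weak
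equivalence $\POp_\infty\to\COp$. We use it to identify $H_0(\POp_\infty)$ with
$\COp$. It induces a weak equivalence from $\Map_{\Op_0}(\POp_\infty,\POp_\infty)$
to $\Map_{\Op_0}(\POp_\infty,\COp)$. The components of the first space are
therefore contractible, and a self-map is classified by the scalar by which it
acts on $\mu$. These scalars multiply under composition.

\medskip
The proof of Theorem~\ref{Thm:Main} in~\cite{FresseMaps} starts from the Koszul
self-duality theorem of~\cite{FresseKoszul}, which provides an explicit cofibrant
$E_n$-operad. The arity filtration of this model gives a tower of fibrations,
whose Bousfield--Kan spectral sequence is computed with Cohen's results on
configuration spaces~\cite{Cohen}. The surviving classes are realized by
morphisms constructed in~\cite{FresseKoszul}, and a passage to the limit handles
$n=\infty$. We are not aware of another proof in the literature.

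None of these ingredients is needed. We prove that, if $\POp$ is cofibrant and
has no homology in negative degrees, and if $\QOp$ is concentrated in degree
zero, then
\[
\Map_{\Op_0}(\POp,\QOp)\simeq\Mor_{\Op_0}(H_0(\POp),\QOp),
\]
where the right-hand side is a discrete set. The only geometric input to
Theorem~\ref{Thm:Main} is then the list of path components of the spaces of
little cubes.

The principle behind this formula is classical, and we claim no novelty for it.
It is a multiplicative form of the truncation adjunctions of a
$t$-structure~\cite[\S 1.3]{BBD}. Its version for structured ring spectra is
in~\cite[\S 7.1.3]{Lurie}, and the same truncation is applied to dg-categories
in~\cite{Tabuada}. Our contribution is to observe that it accounts for the whole
of Theorem~\ref{Thm:Main}, and to prove it for operads directly from the
definition of mapping spaces. The argument requires no explicit resolution and
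no auxiliary model structure on non-negatively graded operads.

We establish the formula in~\S\ref{Sec:Covers} and deduce Theorem~\ref{Thm:Main}
in~\S\ref{Sec:En}. The last section is not used in this proof. It explains how
the method applies to the uniqueness questions studied in~\cite{FresseMaps},
including that for morphisms from an $L_\infty$-operad to a suspended
$E_n$-operad.

\section*{Conventions and background}

Our setting is that of~\cite{FresseMaps}. Dg-modules are $\mathbb{Z}$-graded, with
a differential $\delta$ of degree $-1$. The weak equivalences of the model
category $\Op_0$ are the aritywise quasi-isomorphisms, and its fibrations are the
aritywise surjections (see~\cite{BergerMoerdijk,Hinich}
and~\cite[\S 1.3]{FresseCylinder}). Thus every operad is fibrant. From now on we
omit the subscript $\Op_0$ from $\Map$ and from the morphism sets $\Mor$.

A \emph{cosimplicial resolution} of $\POp$ is a Reedy cofibrant cosimplicial
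operad $\POp^\bullet$ with a levelwise weak equivalence to the constant
cosimplicial object $\POp$. For $\POp$ cofibrant, we choose a resolution with
$\POp^0=\POp$ (a cosimplicial frame), and we have by definition
\[
\Map(\POp,\QOp)=\Mor(\POp^\bullet,\QOp).
\]
Another frame, or a simplicial frame on the target, gives a weakly equivalent
space (see~\cite{DwyerKan} and~\cite[\S 5.4]{Hovey}). The vertices are the
morphisms $\POp\to\QOp$, and two of them lie in the same component exactly when
they are homotopic.

We use two textbook statements, valid in every model category.

\begin{mainfact}\leavevmode
\begin{enumerate}
\item\label{Fact:Replacement}
Every cosimplicial object is the target of a levelwise weak equivalence with
Reedy cofibrant source \textup{\cite[Theorem 5.2.5]{Hovey}}.
\item\label{Fact:Invariance}
For $X^\bullet$ a cosimplicial resolution and $Y$ fibrant, $\Mor(X^\bullet,Y)$ is
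a Kan complex. This construction takes levelwise weak equivalences between
cosimplicial resolutions, and weak equivalences between fibrant objects, to weak
equivalences of simplicial sets \textup{\cite[Corollary 16.5.5]{Hirschhorn}}.
\end{enumerate}
\end{mainfact}

\section{Connective covers and the discreteness of operadic mapping spaces}
\label{Sec:Covers}

We call an operad $\POp$ \emph{connective} if $H_d(\POp(r))=0$ for all $d<0$ and
all $r$. This condition is invariant under weak equivalences, and it allows
$\POp$ to have elements of negative degree. We first recall how to remove these
elements.

\subsubsection{The connective cover of an operad}\label{Covers:Definition}
For $\POp\in\Op_0$, set
\[
\tau\POp(r)_d=
\begin{cases}
\POp(r)_d, & \text{if $d>0$},\\
\ker(\delta:\POp(r)_0\to\POp(r)_{-1}), & \text{if $d=0$},\\
0, & \text{if $d<0$}.
\end{cases}
\]
These submodules contain the unit and are stable under the differential and
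under permutations. A composite of two of their homogeneous elements either has
positive degree, or is a composite of two cycles of degree zero and hence a
cycle. So $\tau\POp$ is a suboperad of $\POp$, functorial in $\POp$. It has the
same homology as $\POp$ in degrees $d\geq0$. In particular, the inclusion
$\tau\POp\subset\POp$ is a weak equivalence when $\POp$ is connective.

\begin{lemm}\label{Covers:Morphisms}
Let $\QOp$ be an operad concentrated in degree zero. For every $\POp$, the
functor $H_0$ induces a bijection
$\Mor(\tau\POp,\QOp)\to\Mor(H_0(\POp),\QOp)$.
\end{lemm}

\begin{proof}
The operad $H_0(\POp)$ is the quotient of $\tau\POp$ by the elements of positive
degree and their boundaries. A morphism to $\QOp$ vanishes on the former for
degree reasons, and on the latter because it commutes with $\delta$.
\end{proof}

\begin{prop}\label{Covers:Discreteness}
Let $\POp$ be cofibrant and connective, and let $\QOp$ be concentrated in degree
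zero. Then $\phi\mapsto H_0(\phi)$ induces a bijection
\[
\pi_0(\Map(\POp,\QOp))\xrightarrow{\ \simeq\ }\Mor(H_0(\POp),\QOp),
\]
and $\pi_i(\Map(\POp,\QOp),\phi)$ is trivial for all $i>0$ and all $\phi$.
\end{prop}

\begin{proof}
Let $\POp^\bullet$ be the frame of $\POp$. Its terms are weakly equivalent to
$\POp$, hence connective. Applying Fact~(\ref{Fact:Replacement}) to
$\tau\POp^\bullet$, we obtain levelwise weak equivalences
\begin{equation}\label{Eq:Resolutions}
\ROp^\bullet\xrightarrow{\ \sim\ }\tau\POp^\bullet
\xrightarrow{\ \sim\ }\POp^\bullet
\end{equation}
with $\ROp^\bullet$ Reedy cofibrant. Thus $\ROp^\bullet$ is a second cosimplicial
resolution of $\POp$. The maps to $\POp$ identify the degree zero homology of all
three objects in~\eqref{Eq:Resolutions} with the constant cosimplicial operad
$H_0(\POp)$. We therefore have simplicial maps
\[
\Mor(\POp^\bullet,\QOp)\xrightarrow{\ a\ }
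\Mor(\tau\POp^\bullet,\QOp)\xrightarrow{\ b\ }
\Mor(\ROp^\bullet,\QOp)\xrightarrow{\ h\ }
\Mor(H_0(\POp),\QOp),
\]
where $a$ and $b$ are the restrictions along~\eqref{Eq:Resolutions}, the map $h$
applies $H_0$, and the last term is a constant simplicial set.

The composite $ba$ is a weak equivalence by Fact~(\ref{Fact:Invariance}). The
composite $hb$ is an isomorphism by Lemma~\ref{Covers:Morphisms}. In particular,
$\Mor(\tau\POp^\bullet,\QOp)$ is a constant simplicial set.

For $i>0$ and any base point, the isomorphism $\pi_i(ba)$ thus factors through
the trivial group, so that $\pi_i(\Map(\POp,\QOp),\phi)$ is trivial. The map
$\pi_0(b)$ is surjective because $\pi_0(ba)$ is, and injective because
$\pi_0(hb)$ is. Hence $\pi_0(a)$ and $\pi_0(h)$ are bijective too, and so is
$\pi_0(hba)$. Finally, $hba$ sends a vertex $\phi$ to $H_0(\phi)$.
\end{proof}

\subsubsection*{Remark}
We do not claim that $\tau$ preserves cofibrant objects. The resolution
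$\ROp^\bullet$ is introduced so that this question never arises.

\section{Application of the discreteness criterion to
\texorpdfstring{$E_n$}{En}-operads}\label{Sec:En}

It remains to check the hypothesis of Proposition~\ref{Covers:Discreteness} and to
count morphisms. For $r\geq1$, the module $\COp(r)$ has a single basis element
$e_r$, with $e_2=\mu$, and $\AOp(r)$ has a basis indexed by the orderings of
$\{1,\dots,r\}$. In both operads, the unit is a basis element, and permutations
and composites of basis elements are basis elements.

\begin{lemm}\label{En:Homology}
Every $E_n$-operad $\POp_n$ is connective. We have $H_0(\POp_1)\cong\AOp$, and
$H_0(\POp_n)\cong\COp$ for $2\leq n\leq\infty$.
\end{lemm}

\begin{proof}
For $n=\infty$ this follows from the definition. For finite $n$, the homology of
$\POp_n$ is that of the topological operad of little $n$-cubes. It vanishes in
negative degrees, and in degree zero it is spanned freely by the path components.
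The space of $r$ little $n$-cubes has the homotopy type of the space of $r$
distinct labelled points in $\mathbb{R}^n$ \cite[Theorem 4.8]{May}. For $n\geq2$
it is connected, which gives $\COp$. For $n=1$ a component is specified by the
order of the $r$ intervals, and composition substitutes one ordering into
another, which gives $\AOp$.
\end{proof}

\begin{lemm}\label{En:Morphisms}
Let $\HOp=\AOp$ or $\HOp=\COp$. For every $c\in\kk$ there is exactly one morphism
$\HOp\to\COp$ which takes $\mu$ to $c\mu$, and every morphism is of this form.
\end{lemm}

\begin{proof}
Send each basis element of $\HOp(r)$ to $c^{r-1}e_r$, for $r\geq1$. This map
preserves the unit and the action of permutations. It preserves the composite of
operations of arities $r$ and $s$, because $c^{r-1}c^{s-1}=c^{(r+s-1)-1}$.
Conversely, $\mu$ generates $\HOp$, so a morphism is determined by the image of
$\mu$ in $\COp(2)=\kk\mu$.
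\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{En:Homology}, Proposition~\ref{Covers:Discreteness} applies to
$\POp=\POp_n$ and $\QOp=\COp$. The higher homotopy groups of $\Map(\POp_n,\COp)$
are therefore trivial, and $H_0$ identifies its set of components with
$\Mor(H_0(\POp_n),\COp)$. By Lemma~\ref{En:Morphisms}, evaluation on $\mu$
identifies this set with $\kk$.
\end{proof}

\section*{Applications}

The bijection of Theorem~\ref{Thm:Main} is read off in homology. We thus recover
the first uniqueness result of the concluding section of~\cite{FresseMaps}:

\begin{mainthm}[Fresse]\label{Thm:Commutative}
Let $\POp_n$ be a cofibrant $E_n$-operad, $1\leq n\leq\infty$. Two morphisms
$\POp_n\to\COp$ are homotopic if and only if they agree in homology.\qed
\end{mainthm}

Fresse passes from this statement to morphisms out of an $L_\infty$-operad by bar
duality. We can reach these morphisms directly, by weakening the hypothesis on
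the target in Proposition~\ref{Covers:Discreteness}.

\begin{mainprop}
Let $\POp$ be cofibrant and connective, and assume that $H_d(\QOp)=0$ for all
$d>0$. Then $H_0$ induces a weak equivalence from $\Map(\POp,\QOp)$ to the
discrete set $\Mor(H_0(\POp),H_0(\QOp))$.
\end{mainprop}

\begin{proof}
Take $\ROp^\bullet$ as in~\eqref{Eq:Resolutions}. Any morphism $\POp^q\to\QOp$
maps $\tau\POp^q$ into $\tau\QOp$, so its restriction to $\ROp^q$ takes values in
$\tau\QOp$. This defines the map $v$ in the sequence
\[
\Mor(\POp^\bullet,\tau\QOp)\xrightarrow{\ u\ }
\Mor(\POp^\bullet,\QOp)\xrightarrow{\ v\ }
\Mor(\ROp^\bullet,\tau\QOp)\xrightarrow{\ w\ }
\Mor(\ROp^\bullet,\QOp),
\]
where $u$ and $w$ come from the inclusion $\tau\QOp\subset\QOp$. Both $vu$ and
$wv$ are restrictions along $\ROp^\bullet\to\POp^\bullet$, and so are weak
equivalences by Fact~(\ref{Fact:Invariance}). Hence $v$ has a left and a right
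inverse in the homotopy category of simplicial sets. It follows that $v$ is a
weak equivalence, and therefore so is $u$.

The assumption on $\QOp$ makes the projection $\tau\QOp\to H_0(\QOp)$ a weak
equivalence. We obtain weak equivalences
\[
\Map(\POp,\QOp)\xleftarrow{\ \sim\ }\Map(\POp,\tau\QOp)
\xrightarrow{\ \sim\ }\Map(\POp,H_0(\QOp))
\]
over $\Mor(H_0(\POp),H_0(\QOp))$, and Proposition~\ref{Covers:Discreteness}
applies to the last space.
\end{proof}

Let $\LOp$ be the Lie operad, generated by an antisymmetric bracket $\lambda$
subject to the Jacobi relation. Let $\Lambda$ be the operadic suspension, which
lowers degrees by $r-1$ in arity $r$ and twists the action of permutations by
their sign.

Here we do use Cohen's computation (see~\cite{Cohen} and the account
in~\cite[\S 0.3]{FresseKoszul}). For $2\leq n<\infty$, the homology of an
$E_n$-operad $\EOp_n$ vanishes above degree $(n-1)(r-1)$ in arity $r$, and the
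classes of exactly this degree form the suboperad $\Lambda^{1-n}\LOp$. So
$\Lambda^{n-1}\EOp_n$ has no homology in positive degrees, and its degree zero
homology is $\LOp$. For $n=1$ the homology is $\AOp$, in degree zero, and we write
$\lambda\in\AOp(2)$ for the commutator.

\begin{mainthm}\label{Thm:Lie}
Let $\LOp_\infty\to\LOp$ be a cofibrant replacement and let $\EOp_n$ be any
$E_n$-operad, $1\leq n<\infty$. The components of
$\Map(\LOp_\infty,\Lambda^{n-1}\EOp_n)$ are contractible, and they correspond
bijectively to the scalars $c\in\kk$ by the rule $H_0(\phi)(\lambda)=c\lambda$.
In particular, the map $\lambda\mapsto\lambda$ is realized by a morphism
$\LOp_\infty\to\Lambda^{n-1}\EOp_n$, unique up to homotopy.
\end{mainthm}

\begin{proof}
By the proposition above, the mapping space is weakly equivalent to the set
$\Mor(\LOp,\LOp)$ if $n\geq2$, and to $\Mor(\LOp,\AOp)$ if $n=1$. In both targets,
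the antisymmetric binary operations form a free module with basis $\lambda$.
Every multiple of $\lambda$ satisfies the Jacobi relation, since this relation is
homogeneous.
\end{proof}

The existence and uniqueness of this morphism are due to
Fresse~\cite{FresseKoszul,FresseMaps}. He states uniqueness for a particular
cobar model of $\LOp$, which need not be cofibrant, under cofibrancy and
finiteness conditions on the components of $\EOp_n$. He also indicates the
version with a cofibrant source, and that is the one proved here.

\end{document}
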